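\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Assumption}{Assumption}
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\L{\mathbb L}
\def\Fc{\mathcal F}
\def\Jc{\mathcal J}
\def\Sc{\mathcal S}
\def\eps{\varepsilon}
\def\ba{{\boldsymbol\alpha}}
\def\Vm{V^{\rm mf}}
\def\Vf{V^{\rm fb}}

\title{A Principal and many Agents who mind their own business}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In this paper, we determine the large population limit of a continuous--time moral hazard problem in which one Principal hires $N$ interacting Agents, each of whom observes only his own output. Contracts may depend on all the output paths, subject to a floor $-L_N$ on the utility of the payment. The limit is governed by $\lambda=\lim N^{-1}\log L_N$. For finite $\lambda$, it is a new mean--field contracting problem, in which the Principal can attach fines to those large deviations of the crowd whose entropy is at most $\lambda$. We prove this for the values and for the nearly optimal efforts, with path--dependent measurable coefficients, and with no monotonicity or uniqueness of equilibria. For $\lambda=0$ we recover the model of \'Elie, Mastrolia and Possama\"i. As $\lambda$ goes to infinity, any non--degenerate externality of effort drives the limit to the first best. For exact Nash equilibria, we deduce that the usual mean--field model is the correct limit for all regular technologies if and only if $\log L_N=o(N)$.
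\end{abstract}

\section{Introduction}
Arriving in Portsmouth, Voltaire's Candide learns that the English find it useful to kill an admiral from time to time, \textit{pour encourager les autres}. Contract theory has its own version of this policy. Mirrlees \cite{Mir} showed that when performance is Gaussian, a very harsh and very rare punishment makes an Agent work at almost no cost to the Principal. Is such a threat still of use in a large organisation, where one Agent has a vanishing influence on each of his colleagues? And can the organisation be replaced by a representative Agent?

\vspace{0.5em}
In the continuous--time model of Holmstr\"om and Milgrom \cite{HM}, the threat fails. The Agent watches his output and relaxes once he sees that he is safe (see also M\"uller \cite{Mu}). After Sannikov \cite{San} and Cvitani\'c, Possama\"i and Touzi \cite{CPT}, such models are solved by taking the continuation utility of the Agent as a state variable. \'Elie and Possama\"i \cite{EP} extended the method to $N$ competing Agents, and \'Elie, Mastrolia and Possama\"i \cite{EMP} to a continuum of Agents playing a mean--field game in the sense of \cite{HMC,LL}. The latter authors checked on a linear example that their model is the limit of $N$--Agents models, and left open the general convergence of values and of efforts. Two later contributions are particularly close to ours.
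\begin{itemize}[leftmargin=*]
\item Djete \cite{Dj} proves convergence for nonlinear models with common noise and approximate equilibria. Payments lie in compact sets, and consist of a Markovian individual part and a common part.
\item Alonso Alvarez, Bayraktar and Ekren \cite{ABE} treat heterogeneous linear--quadratic models, with an error of order $1/N$.
\end{itemize}
In these finite models, every Agent watches all the outputs in real time. The representative Agent of \cite{EMP}, on the other hand, watches only his own. For games with given payoffs, this difference is often harmless, see \cite{CDLL,CL,CJR}. Here, however, the payoffs are chosen by a Principal, who can exploit what she sees and the Agents do not.

\vspace{0.5em}
We study the $N$--Agents problem in which each Agent has the information of the representative one, while the Principal sees all the outputs. An Agent then has private beliefs about his colleagues, and the reduction of \cite{EP} to a system of BSDEs is unavailable. Let $-L_N$ be the lowest utility which a payment may carry, and suppose that $N^{-1}\log L_N\to\lambda$. We obtain the following picture.
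\begin{itemize}[leftmargin=*]
\item For every finite $\lambda$, the Principal's problem converges to a mean--field problem with value $V(\lambda)$, and the two problems have asymptotically the same nearly optimal efforts (Theorem \ref{th:main}).
\item If $\lambda=0$, this is the problem of \cite{EMP}, and convergence holds for exact equilibria (Theorem \ref{th:zero}).
\item If $\lambda=\infty$ and efforts have a non--degenerate effect on the outputs of the others, the limit is the first best, so that moral hazard costs nothing (Theorem \ref{th:fb}).
\end{itemize}
For $\lambda>0$, our general statements allow a vanishing tolerance in the equilibrium and participation constraints, as in \cite{Dj}. The failure of the usual model is not caused by this tolerance, since we also exhibit it with exact equilibria. The two problems are described in Sections \ref{sec:N} and \ref{sec:lim}, the theorems are in Section \ref{sec:main}, and the example is in Section \ref{sec:ex}. Proofs are gathered in the Appendix.

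\vspace{0.5em}
Rare fines come from \cite{Mir}, and their use in teams from Holmstr\"om \cite{Ho}. Fudenberg, Levine and Pesendorfer \cite{FLP} and Sugaya and Wolitzky \cite{SW1} study when noise makes individual players negligible. The value of withholding feedback is the subject of \cite{SW2}, and Frick, Iijima and Ishii \cite{FII} apply large deviations to a single, precisely monitored Agent. Our entropy is the rate function of Dawson and G\"artner \cite{DG}, in the form studied in \cite{Fi}. We also borrow the removal of one particle from the cavity method \cite{MPV}, and the decomposition of a measure into simpler pieces from \cite{Au,El}. The main technical novelty is Proposition \ref{pr:key}, which bounds the incentives of an arbitrary fine of exponential size, uniformly over all measurable strategies.

\vspace{1em}
\noindent{\bf General notations:} We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2([0,T])$, in any dimension, and apply them to processes path by path. We set $\L:=L^2([0,T];\R^k)$. Relative entropy is denoted by $H$, and by $H_t$ for the restrictions to the $\sigma$--field at time $t$. Total variation is denoted by $\|\cdot\|_{\rm var}$. Expectations carry the superscripts of their measures, and $\sup\emptyset=-\infty$. The constant $C$ may depend on the data and on the fixed parameters $\lambda,v,C_0$ below. It never depends on $N$ or on the small parameters $\eps,\eta,\delta$. Unless a plan has been fixed, it is also uniform over strategies and contracts, and so is the meaning of ``$N$ large''.

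\section{The $N$--Agents problem}\label{sec:N}
\subsection{Stochastic basis and strategies}
Fix $T>0$, integers $d,k\geq1$, and a non--empty compact convex set $A\subset\R^d$. Let $\Omega:=[0,1)\times C([0,T];\R^d)$, with coordinates $(\upsilon,X)$, and $\Fc_t:=\sigma(\upsilon,X_s,\,s\leq t)$. Under $\P$, the output $X$ is a Brownian motion with a given square--integrable initial law, and $\upsilon$ is uniform and independent of $X$. The variable $\upsilon$ is a lottery ticket, seen by the Agent and the Principal, which allows her to treat identical Agents differently.

A \textit{strategy} is an $A$--valued progressively measurable process on $\Omega$. A law \textit{has drift} $b$ if $X-\int_0^\cdot b_tdt$ is a Brownian motion under it. Unless otherwise stated, it agrees with $\P$ on $\Fc_0$. We use the same language on products of $\Omega$.

\subsection{Interaction, drift, cost and utility}
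The Agents interact through the average of a map $\varphi(t,x,a)\in\R^k$ of output paths and efforts. This average is the last argument of the drift $B(t,x,m)\in\R^d$ and of the cost $c(t,x,a,m)\in\R$. An output path $x$ is worth $G(x)$ to the Principal.

\begin{Assumption}[$\mathbf B$]
The maps $\varphi,B,c$ are Borel and non--anticipative in $x$. The map $\varphi$ takes values in a closed ball centred at $0$, to which $m$ is restricted. The maps $B$, $c$ and the Jacobian $\nabla B$ of $B$ in $m$ are bounded and uniformly Lipschitz in $m$. The map $G$ is Lipschitz for the uniform norm.
\end{Assumption}

\begin{Assumption}[$\mathbf U$]
The utility $U$ of the Agents is an increasing concave bijection from an interval onto $\R$. Its inverse $K$ is $C^1$, with $K'(-\infty)=0$ and $K'(+\infty)=+\infty$.
\end{Assumption}
Both assumptions are in force throughout. We measure payments in utility, so that a payment $u$ costs $K(u)$ to the Principal.

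\begin{Remark}\label{rem:U}
One may take $U(\xi)=1-e^{-\xi}$ for $\xi\leq0$ and $U(\xi)=\log(1+\xi)$ for $\xi\geq0$. A floor $-L_N$ on utility then means that fines are at most $\log(1+L_N)$ in money.
\end{Remark}

\subsection{The Agents' game and the Principal's problem}
Let $N\geq2$ and $N':=N-1$. In a profile $\ba=(\alpha^1,\dots,\alpha^N)$, the strategy $\alpha^i$ is evaluated on the $i$th factor of $\Omega^N$. We let $\P^\ba$ be the law under which
$$dX^i_t=\big(\alpha^i_t+B(t,X^i,m^i_t)\big)dt+dW^i_t,\qquad m^i_t:=\frac1{N'}\sum_{j\neq i}\varphi(t,X^j,\alpha^j_t),$$
with independent Brownian motions. Fix a reservation utility $R$, and liability levels $L_N\in(0,\infty]$ with $L_N\to\infty$. A \textit{contract} $(u,\ba)$ consists of a recommended profile and bounded Borel maps $u^i:\Omega^N\to\R$ with $u^i\geq-L_N$. Write $\P^{i,\beta}$ for the law obtained when Agent $i$ alone switches to the strategy $\beta$. His utility is then
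$$J^i(\beta):=\E^{i,\beta}\Big[u^i-\int_0^Tc(t,X^i,\beta_t,m^i_t)dt\Big].$$

\begin{Definition}
For $\eps\geq0$, a contract is $\eps$--admissible if $J^i(\alpha^i)\geq\max\{R,\sup_\beta J^i(\beta)\}-\eps$ for every $i$. Its payoff is $N^{-1}\sum_i\E^\ba[G(X^i)-K(u^i)]$. We denote by $V_N^\eps$ the supremum of the payoffs of $\eps$--admissible contracts.
\end{Definition}
As in \cite{EMP}, the Principal selects the equilibrium.

\section{The mean--field problem: putting a price on the improbable}\label{sec:lim}
\subsection{Flows and scenarios}
A \textit{flow} is an element of $\L$ with values in the ball of Assumption $(\mathbf B)$. For a flow $n$ and a strategy $\beta$, set $B^n_t:=B(t,X,n_t)$ and $\varphi^\beta_t:=\varphi(t,X,\beta_t)$. Let $\P^{\beta,n}$ be the law on $\Omega$ with drift $\beta+B^n$, and $W^{\beta,n}$ its Brownian motion. By Lemma \ref{le:fix}, every strategy $\alpha$ has a unique flow $m^\alpha$ such that $m^\alpha_t=\E^{\alpha,m^\alpha}[\varphi^\alpha_t]$. This flow is the typical behaviour of a crowd playing $\alpha$. We also need the atypical ones.

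\begin{Definition}
Let $\lambda\in[0,\infty)$. Consider a probability $\nu$ on $\Omega$, with any initial law, such that
$$H(\nu|\P^{\alpha,n})\leq\lambda,\quad\text{where }n_t:=\E^\nu[\varphi^\alpha_t].$$
Write its drift as $\alpha+B^n+h$, and set $\theta_t:=\E^\nu[\nabla B(t,X,n_t)^\top h_t]$. The pair $(n,\theta)\in\L^2$ is called a scenario of level $\lambda$ for $\alpha$. The set of these scenarios is denoted by $\Sc_\lambda(\alpha)$.
\end{Definition}
The drift exists by the result recalled in \eqref{eq:ent}, which also gives $\|\theta\|\leq C\sqrt\lambda$. The only scenario of level $0$ is $(m^\alpha,0)$. In the proofs, $n$ is the average observed on a rare event, and $\theta$ is the sensitivity of the log--probability of this event to the contribution of one Agent.

\subsection{The Principal's problem}
\begin{Definition}
A plan of level $\lambda$ consists of a strategy $\alpha$, a bounded random variable $\zeta$ on $\Omega$, finitely many scenarios $(n^l,\theta^l)\in\Sc_\lambda(\alpha)$, and bounded random variables $w_l\geq0$ on $\Omega$. With $m:=m^\alpha$, the utility of a strategy $\beta$ is
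\begin{align*}
\Jc(\beta)&:=\E^{\beta,m}\Big[\zeta-\int_0^Tc(t,X,\beta_t,m_t)dt-\sum_lw_l\,e^{\Psi_l(\beta)}\Big],\\
\Psi_l(\beta)&:=\langle\theta^l,\varphi^\beta-\varphi^\alpha\rangle-\langle\beta-\alpha,B^{n^l}-B^m\rangle.
\end{align*}
The plan is $\eps$--admissible if $\Jc(\alpha)\geq\max\{R,\sup_\beta\Jc(\beta)\}-\eps$, and its payoff is $\E^{\alpha,m}[G(X)-K(\zeta)]$. Let $V^\eps(\lambda)$ be the supremum of the payoffs of $\eps$--admissible plans of level $\lambda$, and $V(\lambda):=\lim_{\eps\downarrow0}V^\eps(\lambda)$.
\end{Definition}
Here $\zeta$ is the salary, and $w_l$ is the expected disutility of the fine levied in scenario $l$. The fines bring no revenue, but their expected disutility depends directly on the hidden effort.

\vspace{0.5em}
We shall compare $V(\lambda)$ with two benchmarks. The first one, $\Vm$, is the supremum of the payoffs of $0$--admissible plans without fines. This is the problem of \cite{EMP} in our setting, that is with bounded terminal payments, unit volatility, no discounting and a risk--neutral Principal. The second one is the first best, where efforts can be dictated:
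$$\Vf:=\sup_\alpha\Big\{\E^{\alpha,m^\alpha}[G(X)]-K\Big(R+\E^{\alpha,m^\alpha}\Big[\int_0^Tc(t,X,\alpha_t,m^\alpha_t)dt\Big]\Big)\Big\}.$$
By Jensen's inequality, $\Vm\leq V(\lambda)\leq\Vf$.

\section{From $N$ Agents to the mean field}\label{sec:main}
\subsection{The limit theorem}
We \textit{glue} a profile $\ba$ into one strategy $\bar\alpha$ by setting $\bar\alpha(\upsilon,X):=\alpha^j(N\upsilon-j+1,X)$ for $j-1\leq N\upsilon<j$. Random variables are glued in the same way, and so are probability measures, with mass $1/N$ for each piece.

\begin{Theorem}\label{th:main}
Assume that $N^{-1}\log L_N\to\lambda\in[0,\infty)$. Then
\begin{equation}\label{eq:main}
\lim_{\eps\downarrow0}\liminf_{N\to\infty}V_N^\eps=\lim_{\eps\downarrow0}\limsup_{N\to\infty}V_N^\eps=V(\lambda).
\end{equation}
Moreover, if $V(\lambda)>-\infty$, then for every $\eta>0$ there is $\eps>0$ with the following properties.
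\begin{itemize}[leftmargin=*]
\item[$(i)$] For $N$ large, if $(u,\ba)$ is $\eps$--admissible with payoff at least $V(\lambda)-\eps$, then $\bar\alpha$ is the strategy of an $\eta$--admissible plan of level $\lambda$ with payoff at least $V(\lambda)-\eta$. The law of the output and effort paths of a uniformly chosen Agent is within $C/\sqrt N$, in total variation, of their law in this plan.
\item[$(ii)$] If $\alpha$ is the strategy of an $\eps$--admissible plan of level $\lambda$ with payoff at least $V(\lambda)-\eps$, then for $N$ large, $(\alpha,\dots,\alpha)$ is the profile of an $\eta$--admissible contract with payoff at least $V(\lambda)-\eta$.
\end{itemize}
\end{Theorem}

\noindent\textit{Sketch of the proof.} The complete argument is in the Appendix, and has three steps.
\begin{itemize}[leftmargin=*]
\item We remove Agent $i$ and expand the likelihood ratio which puts him back. The remainder is negligible even against fines of exponential size.
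\item A fine defines a probability on the outputs of the other Agents, with entropy at most about $\lambda N$. We cut it into a bounded number of pieces, and show that almost all of its mass lies in pieces which act like scenarios. This turns contracts into plans.
\item Conversely, a scenario is implemented by a fine proportional to a truncated likelihood ratio.
\end{itemize}

\subsection{Subexponential liability}
Removing the tolerance $\eps$ requires some regularity.
\begin{Assumption}[$\mathbf R$]
We have $c=c_0(a)+c_1(t,x,m)$, with $c_0$ continuous and strongly convex. The maps $B$ and $c_1$ are uniformly Lipschitz in $x$, and $\varphi$ in $(x,a)$, for the uniform norm on paths. Finally $K'\leq C(1+K^+)$.
\end{Assumption}

\begin{Theorem}\label{th:zero}
Under Assumption $(\mathbf R)$, we have $V(0)=\Vm$. If moreover $\log L_N=o(N)$, then $V_N^0\to\Vm$.
\end{Theorem}

\subsection{Superexponential liability}
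The next condition says that the average effort affects the outputs. The effect may be arbitrarily weak, and of either sign.
\begin{Assumption}[$\mathbf E$]
We have $\varphi(t,x,a)=(a,\varphi_2(t,x))$, where $\varphi_2$ may be absent. The Jacobian $\nabla_1B$ of $B$ in the first $d$ coordinates of $m$ has a bounded inverse. The cost $c$ is convex and $C^1$ in $a$, with bounded gradient.
\end{Assumption}

\begin{Theorem}\label{th:fb}
Under Assumption $(\mathbf E)$, $V(\lambda)\uparrow\Vf$ as $\lambda\to\infty$. If $N^{-1}\log L_N\to\infty$, and in particular under unlimited liability, then \eqref{eq:main} holds with right--hand side $\Vf$.
\end{Theorem}

\section{An explicitly solvable example}\label{sec:ex}
\subsection{Linear spillovers and quadratic cost}
We consider the spillover through the mean effort of \cite[Section 5]{EMP}, now with risk--averse Agents. Let $K$ be strictly convex, $d=k=1$, $X_0=0$, $A=[0,1]$, and for some $\kappa>0$
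$$\varphi=a,\qquad B=\kappa m,\qquad c=\frac{a^2}2,\qquad G(x)=\frac{x_T}{1+\kappa}.$$
With this normalisation, the expected revenue per Agent equals the average expected total effort, whatever $\kappa$. By Jensen's inequality, $\Vf=Ta^\star-K(u^\star)$, where $a^\star>0$ maximises $Ta-K(R+Ta^2/2)$ on $A$, and $u^\star:=R+T|a^\star|^2/2$.

\begin{Theorem}\label{th:ex}
In this example, the following hold.
\begin{itemize}[leftmargin=*]
\item[$(i)$] $\Vm$ and $\Vf$ do not depend on $\kappa$, and $\Vm\leq V(\lambda)<\Vf$ for every finite $\lambda$.
\item[$(ii)$] If $L_N=\infty$, then $V_N^0=\Vf$, for every $N\geq2$.
\item[$(iii)$] If $N^{-1}\log L_N\to\lambda\in(0,\infty]$, then
$$\liminf_{N\to\infty}V_N^0\geq Ta^\star-K\bigg(u^\star+\frac{a^\star}\kappa\sqrt{\frac T{2\lambda}}\bigg).$$
\end{itemize}
\end{Theorem}

\begin{Corollary}
Fix a strictly convex $K$ satisfying $(\mathbf U)$ and $K'\leq C(1+K^+)$. Then $V_N^0\to\Vm$ for all data satisfying $(\mathbf B)$ and $(\mathbf R)$ if and only if $\log L_N=o(N)$.
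\end{Corollary}
\begin{proof}
Sufficiency is Theorem \ref{th:zero}. Otherwise $N^{-1}\log L_N\to\lambda\in(0,\infty]$ along a subsequence. For $\kappa$ large, the bound in $(iii)$ exceeds $\Vm$, by $(i)$.
\end{proof}

\subsection{Economic interpretations}
\begin{itemize}[leftmargin=*]
\item[$(i)$] The contract behind Theorem \ref{th:ex} pays a flat salary, and fines an Agent when the total output of his \textit{colleagues} is exceptionally low. His own output is not used. Since he cannot see that he is safe, the threat works until maturity.
\item[$(ii)$] With the utility of Remark \ref{rem:U}, the critical fines are of order $N$, which is the size of the whole firm. The model of \cite{EMP} is thus justified when individual liability is negligible compared with total output.
\item[$(iii)$] With unlimited liability, the problem of the representative Agent is not the limit, however small $\kappa$ is. There is no conflict with the convergence proved in \cite[Section 5.3]{EMP}, where Agents are risk--neutral and observe all the outputs.
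\end{itemize}

\appendix
\section{Appendix}
\subsection{Technical proofs of Section \ref{sec:lim}}
We use the following form of Girsanov's theorem, due to F\"ollmer, see \cite{Le}. A probability $\rho$ with finite entropy with respect to a power of $\P$ has a drift $b^\rho$, with $\E^\rho\|b^\rho\|^2<\infty$. If $\Q$ has on $[s,T]$ a drift $b$ such that $\|b\|$ is bounded, then
\begin{equation}\label{eq:ent}
H_t(\rho|\Q)=H_s(\rho|\Q)+\frac12\E^\rho\int_s^t|b^\rho_r-b_r|^2dr,\qquad s\leq t\leq T.
\end{equation}
We also use Pinsker's inequality $\|\rho-\Q\|_{\rm var}^2\leq2H(\rho|\Q)$, the inequality $\E^\rho f\leq H(\rho|\Q)+\log\E^\Q e^f$, and superadditivity: entropy with respect to a product measure dominates the sum of the entropies of the marginals. A continuous martingale $M$ starting from $0$ with bracket at most $\sigma^2$ satisfies $\E e^{pM_T}\leq e^{p^2\sigma^2/2}$. Finally, $G(X)$ is bounded in $L^2$ over laws with uniformly bounded drifts, so that its expectation is uniformly continuous for total variation among them.

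\begin{Lemma}\label{le:fix}
Fix a strategy $\alpha$, a time $s$, and a law on $\Fc_s$ which is absolutely continuous with respect to $\P$. Let $b_t(m)$ be progressively measurable, bounded by $\ell_t$ and $\ell_t$--Lipschitz in $m$, for a deterministic $\ell\in L^2([0,T])$. The given law has a unique extension $\nu$ with drift $b_t(n_t)$ on $[s,T]$, where $n_t=\E^\nu[\varphi_t^\alpha]$.
\end{Lemma}
\begin{proof}
Given a flow $n$, define the extension by Girsanov's theorem, and let $\mathcal T(n)_t$ be the mean of $\varphi^\alpha_t$ under it. By \eqref{eq:ent} and Pinsker's inequality, $|\mathcal T(n)_t-\mathcal T(n')_t|^2\leq C\int_0^t\ell_r^2|n_r-n'_r|^2dr$. Hence an iterate of $\mathcal T$ is a contraction for the supremum norm.
\end{proof}

\begin{Lemma}\label{le:ap}
Let $u$ be a bounded random variable with $\E u\geq-C_0$ and $\E K(u)\leq C_0$. Then $\E|u|+\E K^+(u)\leq C$, and uniformly over such $u$
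$$\E(u-\ell)^++\E\big[K(u\vee(-\ell))-K(u)\big]\longrightarrow0\quad\text{as }\ell\to\infty.$$
\end{Lemma}
\begin{proof}
The function $\widetilde K(y):=K(y)-K(0)-K'(0)y$ is non--negative and superlinear at $+\infty$, and $\E\widetilde K(u)\leq C$. The variables $u^+$ are therefore uniformly integrable. This bounds $\E u^+$, then $\E u^-$ and $\E K^+(u)$. The last term is at most $K'(-\ell)\E u^-$.
\end{proof}

\begin{Lemma}\label{le:level}
Let $\lambda\in[0,\infty)$, $v\in\R$ and $\eta>0$. For $\delta>0$ small enough, any $\delta$--admissible plan of level $\lambda+\delta$ with payoff at least $v$ can be replaced by an $\eta$--admissible plan of level $(\lambda-\delta)^+$ with the same $\alpha$ and $\zeta$.
\end{Lemma}
\begin{proof}
Let $(n,\theta)\in\Sc_{\lambda+\delta}(\alpha)$ come from $\nu$ and $h$. We choose a time $s$ and a law $\nu'$ on $\Fc_s$ as follows.
\begin{itemize}[leftmargin=*]
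\item If $\lambda=0$, let $s=0$ and $\nu'=\P$.
\item If $\lambda>0$ and $\E^\nu\|h\|^2\geq4\delta$, let $s$ satisfy $\E^\nu\int_s^T|h_t|^2dt=4\delta$, and let $\nu'=\nu$.
\item Otherwise, let $s=0$ and $\nu'=(1-p)\nu+p\P$, with $p:=2\delta/(\lambda+\delta)$.
\end{itemize}
Extend $\nu'$ by Lemma \ref{le:fix} with drift $\alpha+B^{n'}$, where $n'$ is its own flow. By \eqref{eq:ent} and convexity of entropy, $H(\nu'|\P^{\alpha,n'})\leq(\lambda-\delta)^+$. The resulting scenario is $(n',\theta\mathbf 1_{[0,s]})$. In all three cases, $H_s(\nu|\nu')\leq C\delta$ and $\E^\nu\int_s^T|h_t|^2dt\leq4\delta$. Hence $\|\theta\mathbf 1_{(s,T]}\|^2\leq C\delta$, and
$$|n_t-n'_t|^2\leq CH_t(\nu|\nu')\leq C\delta+C\int_0^t|n_r-n'_r|^2dr.$$
By Gronwall's lemma, the two scenarios are at distance at most $C\sqrt\delta$.

Making this replacement for every $l$ changes each $\Psi_l(\beta)$ by at most $C_1\sqrt\delta$, for some constant $C_1$. Multiply each $w_l$ by $e^{C_1\sqrt\delta}$. Then no $\Jc(\beta)$ increases, and $\Jc(\alpha)$ decreases by $(e^{C_1\sqrt\delta}-1)\E^{\alpha,m}\sum_lw_l$. This is at most $C\sqrt\delta$, because the bound on the payoff gives $\E^{\alpha,m}\zeta\leq C$, and participation then gives $\E^{\alpha,m}\sum_lw_l\leq C$.
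\end{proof}

\subsection{Removing one Agent}
Fix a profile $\ba$ and an index $i$, and let $m:=m^{\bar\alpha}$. Thus $m_t=N^{-1}\sum_j\E^{\alpha^j,m}[\varphi_t^{\alpha^j}]$. Let $\Q$ be the law on $\Omega^{N'}$ under which, for $j\neq i$,
$$dX^j_t=\big(\alpha^j_t+B(t,X^j,m^{ij}_t)\big)dt+dW^j_t,\qquad m_t^{ij}:=m^i_t-\frac1{N'}\varphi(t,X^j,\alpha^j_t).$$
This system does not involve Agent $i$, and from now on $W^j$ denotes its Brownian motions. On $\Omega^N$, let $\widetilde\P^{\beta,n}:=\P^{\beta,n}\otimes\Q$, where the first factor is that of Agent $i$. Objects defined on $\Omega$ are evaluated on this factor unless they carry another index. Set
\begin{align*}
M(g)&:=\frac1{N'}\sum_{j\neq i}\int_0^T\big(\nabla B(t,X^j,m_t^{ij})g_t\big)\cdot dW^j_t,\\
\Gamma^{\beta,n}&:=\int_0^T(B^{m^i}_t-B^n_t)\cdot dW_t^{\beta,n}-\frac12\|B^{m^i}-B^n\|^2.
\end{align*}
If $g$ is progressively measurable and $|g|\leq C_0$, the bracket of $M(g)$ is at most $C/N$. Consequently, for any sub--probability $\rho\leq e^{(\lambda+1)N}\widetilde\P^{\beta,n}$,
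\begin{equation}\label{eq:ui}
\int e^{4M(g)}d\rho\leq\Big(\int e^{4NM(g)}d\rho\Big)^{1/N}\leq C.
\end{equation}

\begin{Lemma}\label{le:cav}
The following hold, uniformly in $\ba,i,\beta$ and the flow $n$.
\begin{itemize}[leftmargin=*]
\item[$(i)$] $\E^\Q\|m^i-m\|^2\leq C/N$ and $\|\P^{i,\beta}-\widetilde\P^{\beta,m}\|_{\rm var}\leq C/\sqrt N$. In particular, the expected cost of effort in $J^i(\beta)$ is within $C/\sqrt N$ of $\E^{\beta,m}\int_0^Tc(t,X,\beta_t,m_t)dt$.
\item[$(ii)$] Let $\Lambda,\eta>0$. For $N$ large and every Borel $f:\Omega^N\to[0,e^{\Lambda N}]$,
$$\Big|\E^{i,\beta}[f]-\widetilde\E^{\beta,n}\big[fe^{\Gamma^{\beta,n}+M(\varphi^\beta)}\big]\Big|\leq\eta\,\widetilde\E^{\beta,n}\big[fe^{\Gamma^{\beta,n}+M(\varphi^\beta)}\big]+\eta.$$
\end{itemize}
\end{Lemma}
\begin{proof}
The first estimate follows from the entropy method for propagation of chaos, see \cite{JW,La}. Under $\overline\Q:=\otimes_{j\neq i}\P^{\alpha^j,m}$, the vector $m^i_t$ is an average of bounded independent vectors, and its mean is within $C/N$ of $m_t$. Hoeffding's inequality gives $\E^{\overline\Q}\exp(N|m^i_t-m_t|^2/C)\leq2$. Therefore
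$$N\E^\Q|m^i_t-m_t|^2\leq C+CH_t(\Q|\overline\Q)\leq C+C\int_0^tN\E^\Q|m^i_s-m_s|^2ds,$$
and Gronwall's lemma applies.

Putting Agent $i$ back changes the drift of $X^j$ by
$$\Delta^j_t:=B(t,X^j,m_t^{ij}+\varphi^\beta_t/N')-B(t,X^j,m_t^{ij})=\frac1{N'}\nabla B(t,X^j,m^{ij}_t)\varphi_t^\beta+O(N^{-2}).$$
Thus $H(\widetilde\P^{\beta,m}|\P^{i,\beta})\leq C/N$ by \eqref{eq:ent}, which proves $(i)$. Moreover
$$\log\frac{d\P^{i,\beta}}{d\widetilde\P^{\beta,n}}=\Gamma^{\beta,n}+\sum_{j\neq i}\Big(\int_0^T\Delta_t^j\cdot dW_t^j-\frac12\|\Delta^j\|^2\Big)=\Gamma^{\beta,n}+M(\varphi^\beta)+r,$$
where $r$ is the sum of a term bounded by $C/N$ and of a martingale with bracket at most $C/N^3$. For $N$ large, the event $\{|e^r-1|>\eta\}$ thus has $\widetilde\P^{\beta,n}$--probability at most $e^{-N^2}$. The density and $e^{\Gamma^{\beta,n}+M(\varphi^\beta)}$ are both bounded in $L^2$, so this event contributes at most $Ce^{\Lambda N-N^2/2}$ to either expectation in $(ii)$. On its complement, the two integrands have a ratio within $\eta$ of $1$.
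\end{proof}

The strategies may oscillate arbitrarily fast as $N$ grows, so that $m^i$ need not stay near any fixed compact subset of $\L$. The next lemma replaces compactness.

\begin{Lemma}\label{le:tight}
For all $\delta,\Lambda>0$ there is an integer $q$ such that, for $N$ large and all $\ba$ and $i$, there are $q$ balls of radius $\delta$ in $\L$ whose union contains $m^i$ with $\Q$--probability at least $1-e^{-\Lambda N}$.
\end{Lemma}
\begin{proof}
Let $\Phi^1,\dots,\Phi^{N'}$ be i.i.d.\ in $\L$, each obtained by drawing an index $j\neq i$ uniformly and then sampling $\varphi^{\alpha^j}$ under $\P$. Let $\overline\Phi$ be their average. The indices are all distinct with probability at least $e^{-N}$, and conditionally on this, $\overline\Phi$ has the law of $m^i$ under $\P^{\otimes N'}$. The density of $\Q$ has second moment at most $e^{CN}$. Hence, for every Borel set $D$,
\begin{equation}\label{eq:iid}
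\Q(m^i\in D)\leq e^{CN}{\rm Prob}(\overline\Phi\in D)^{1/2}.
\end{equation}
The covariance operator of $\Phi^1$ has trace at most $C$. Let $\Pi$ be the projection on its $r$ leading eigenvectors, $Y^j:=({\rm I}-\Pi)(\Phi^j-\E\Phi^j)$, and $S_j:=(Y^1+\dots+Y^j)/N'$. Then
$$N'\|S_{N'}\|^2\leq C+2\sum_j\langle Y^j,S_{j-1}\rangle.$$
The summands are martingale differences, bounded by $C$, with conditional variance at most $C/r$. Using $e^y\leq1+y+y^2e^{|y|}$, we get for every $p>0$ a constant $C_p$, independent of $r$, such that
$$\E\exp(pN'\|S_{N'}\|^2)\leq e^{Cp}(1+C_p/r)^{N'}.$$
With $r\geq C_p$, it follows that ${\rm Prob}(\|S_{N'}\|>\delta/2)\leq e^{Cp}2^{N'}e^{-pN'\delta^2/4}$. On the other hand, $\overline\Phi-S_{N'}$ lies in an $r$--dimensional ball of radius $C$. This ball is covered by balls of radius $\delta/2$, whose number depends only on $r$ and $\delta$. We conclude by \eqref{eq:iid}, taking $p$ large in terms of $\delta$ and $\Lambda$.
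\end{proof}

\begin{Proposition}\label{pr:key}
Let $\lambda\in[0,\infty)$, $C_0>0$ and $\eta\in(0,1)$. For $N$ large, the following holds for all $\ba$, $i$ and all Borel $f:\Omega^{N'}\to[0,e^{(\lambda+\eta/2)N}]$. There are finitely many $(n^l,\theta^l)\in\Sc_{\lambda+\eta}(\bar\alpha)$ and numbers $w_l\geq0$, with $\sum_lw_l\leq(1+\eta)\E^\Q f+\eta$, such that
$$\E^\Q\big[fe^{M(g)+F(m^i)}\big]\leq\sum_lw_l\,e^{\langle\theta^l,g\rangle+F(n^l)}$$
for every deterministic $g$ with $|g|\leq C_0$, and every $C_0$--Lipschitz function $F$ on flows with $F(m)=0$.
\end{Proposition}
\begin{proof}
Let $\delta>0$ be small in terms of $\eta$, and $N$ large in terms of $\delta$. Set
$$z:=\E^\Q f+\delta,\qquad d\rho:=z^{-1}(f+\delta)d\Q,\qquad\lambda':=\lambda+3\eta/4.$$
For any fixed $p>0$ and $N$ large, every event $E$ with $\rho(E)\geq p$ satisfies
\begin{equation}\label{eq:dens}
\rho_E:=\rho(\,\cdot\,|E)\leq e^{\lambda'N}\Q.
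\end{equation}

\noindent\textbf{Step 1: a partition of bounded size.} Let $h^j$ be the drift of $W^j$ under $\rho$, and
$$\Theta_t:=\frac1{N'}\sum_{j\neq i}\nabla B(t,X^j,m^{ij}_t)^\top h^j_t.$$
By \eqref{eq:ent} and \eqref{eq:dens}, $\E^\rho\|\Theta\|^2\leq C$. By It\^o's isometry, $\E^\rho|M(g)-\langle\Theta,g\rangle|^2\leq C/N$. Let $\Pi$ be the projection on the $\lceil\delta^{-2}\rceil$ leading eigenvectors of $\E^\rho[\Theta\otimes\Theta]$. Then $\E^\rho|\langle\Theta-\Pi\Theta,g\rangle|\leq C\delta$ for every $g$. Round $\Pi\Theta$ to a $\delta$--net of the ball of radius $1/\delta$ in the range of $\Pi$, and replace it by $0$ outside this ball. The result $\widehat\Theta$ satisfies
$$\E^\rho\|\Pi\Theta-\widehat\Theta\|\leq\delta+\delta\,\E^\rho\|\Theta\|^2\leq C\delta.$$

Apply Lemma \ref{le:tight} with $\Lambda=\lambda+2$. Let $\mathcal G$ be the partition generated by $\widehat\Theta$ and by the index of the first ball containing $m^i$, if any. It does not depend on $g$ or $F$, and has at most $q'$ cells, with $q'$ independent of $N,\ba,i,f$. Since $\langle\widehat\Theta,g\rangle$ is $\mathcal G$--measurable,
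\begin{equation}\label{eq:cond}
\E^\rho\big|M(g)-\E^\rho[M(g)|\mathcal G]\big|\leq2\,\E^\rho\big|M(g)-\langle\widehat\Theta,g\rangle\big|\leq C\delta.
\end{equation}
Call a cell $E$ \textit{good} if $\rho(E)\geq\delta/q'$ and $m^i$ lies in one of the balls on $E$. The other cells have total $\rho$--mass at most $2\delta$.

\vspace{0.5em}
\noindent\textbf{Step 2: each good cell gives a scenario.} Let $\nu^j$, $j\neq i$, be the marginals of $\rho_E$, and $\nu^i:=\P^{\alpha^i,m}$. Glue them into $\nu$, and let $n_t:=\E^\nu[\varphi^{\bar\alpha}_t]$. The flow $n$ is within $C/N$ of $\E^{\rho_E}[m^i]$. Hence on $E$
\begin{equation}\label{eq:e}
\|m^{ij}-n\|+\|e^j\|\leq C\delta,\quad\text{where }e^j_t:=B(t,X^j,m^{ij}_t)-B(t,X^j,n_t).
\end{equation}
Let $h^{j,E}$ be the drift of $W^j$ under $\rho_E$. By \eqref{eq:dens}, $H(\rho_E|\Q)\leq\lambda'N$, and so $\sum_j\E^{\rho_E}\|h^{j,E}\|^2\leq CN$. Relative to $\P^{\alpha^j,n}$, the extra drift of $X^j$ under $\rho_E$ is $h^{j,E}+e^j$. By superadditivity, \eqref{eq:ent} and \eqref{eq:e},
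$$\sum_{j\neq i}H(\nu^j|\P^{\alpha^j,n})\leq H\big(\rho_E\big|\otimes_{j\neq i}\P^{\alpha^j,n}\big)\leq(\lambda'+C\delta)N.$$
Thus $H(\nu|\P^{\bar\alpha,n})\leq\lambda'+C\delta+C/N\leq\lambda+\eta$, and $\nu$ defines a scenario $(n,\theta)\in\Sc_{\lambda+\eta}(\bar\alpha)$. Furthermore
\begin{align*}
\langle\theta,g\rangle&=\E^\nu\int_0^T\big(\nabla B(t,X,n_t)g_t\big)\cdot dW_t^{\bar\alpha,n}\\
&=\frac1N\sum_{j\neq i}\E^{\rho_E}\big\langle\nabla B(\cdot,X^j,n)g,\,h^{j,E}+e^j\big\rangle+O(1/N),\\
\E^{\rho_E}[M(g)]&=\frac1{N'}\sum_{j\neq i}\E^{\rho_E}\big\langle\nabla B(\cdot,X^j,m^{ij})g,\,h^{j,E}\big\rangle.
\end{align*}
By \eqref{eq:e} and the Cauchy--Schwarz inequality, these two quantities differ by at most $C\delta$.

\vspace{0.5em}
\noindent\textbf{Step 3: conclusion.} Let $(\hat n,\hat\theta)$ be the scenario of Step 2 on each good cell, and $(m,0)$ on the other cells. Put $Y:=M(g)+F(m^i)$ and $\widehat Y:=\langle\hat\theta,g\rangle+F(\hat n)$. By \eqref{eq:cond} and Step 2, $\E^\rho[1\wedge|Y-\widehat Y|]\leq C\delta$. We have $e^Y-e^{\widehat Y}\leq e^Y(1\wedge|Y-\widehat Y|)$, and $\E^\rho e^{2Y}\leq C$ by \eqref{eq:ui}. Therefore
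$$\E^\Q[fe^Y]\leq z\,\E^\rho e^Y\leq z\,\E^\rho e^{\widehat Y}+Cz\sqrt\delta.$$
Give the weight $z\rho(E)$ to the scenario of each cell $E$. Give the additional weight $Cz\sqrt\delta$ to $(m,0)$, whose exponent is zero. The total weight $z(1+C\sqrt\delta)$ satisfies the required bound for $\delta$ small.
\end{proof}

\subsection{Technical proofs of Section \ref{sec:main}}
In the next two propositions, $N^{-1}\log L_N\to\lambda<\infty$.

\begin{Proposition}\label{pr:up}
Let $v\in\R$ and $\eta>0$. There is $\eps>0$ such that, for $N$ large, every $\eps$--admissible contract $(u,\ba)$ with payoff at least $v$ yields an $\eta$--admissible plan of level $\lambda$, with strategy $\bar\alpha$, whose payoff is lower by at most $\eta$.
\end{Proposition}
\begin{proof}
By Lemma \ref{le:level}, it suffices to take $\eps=\eta$ arbitrarily small, and to build a $C\eta$--admissible plan of level $\lambda+\eta$ whose payoff is lower by at most $C\eta$.

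\vspace{0.5em}
\noindent\textbf{Step 1: the salary.} Apply Lemma \ref{le:ap} to the payment of a uniformly chosen Agent. We obtain $\ell$, independent of $N$ and of the contract, such that
\begin{equation}\label{eq:trunc}
\frac1N\sum_i\E^\ba|u^i|\leq C,\qquad\frac1N\sum_i\E^\ba\big[(u^i-\ell)^++K(u^i\vee(-\ell))-K(u^i)\big]\leq\eta.
\end{equation}
Write $u^i=\hat u^i+(u^i-\ell)^+-p^i$, where $\hat u^i$ is the projection of $u^i$ on $[-\ell,\ell]$ and $p^i:=(u^i+\ell)^-\leq L_N$. For $\omega\in\Omega$, let $\zeta^i(\omega):=\E^\Q[\hat u^i(\omega,\cdot)]$. By Lemma \ref{le:cav}$(i)$, for $N$ large and all $\beta$,
\begin{equation}\label{eq:sal}
\big|\E^{i,\beta}[\hat u^i]-\E^{\beta,m}[\zeta^i]\big|\leq\eta.
\end{equation}
Jensen's inequality and the same lemma give $\E^{\alpha^i,m}K(\zeta^i)\leq\E^\ba K(\hat u^i)+\eta$. Let $\zeta$ be obtained by gluing the $\zeta^i$. By \eqref{eq:trunc}, the payoff of $(\bar\alpha,\zeta)$ is lower than that of the contract by at most $C\eta$.

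\vspace{0.5em}
\noindent\textbf{Step 2: the fines.} Set $\Xi:=\Gamma^{\alpha^i,m}+M(\varphi^{\alpha^i})$, $g^\beta:=\varphi^\beta-\varphi^{\alpha^i}$ and $F^\beta(n):=-\langle\beta-\alpha^i,B^n-B^m\rangle$. Since $dW^{\beta,m}=dW^{\alpha^i,m}-(\beta-\alpha^i)dt$, we have
$$\Gamma^{\beta,m}+M(\varphi^\beta)=\Xi+M(g^\beta)+F^\beta(m^i).$$
Let $f:=p^ie^\Xi\mathbf 1_{\{\Xi\leq\eta N/4\}}$. It does not depend on $\beta$, and it is at most $e^{(\lambda+\eta/2)N}$ for $N$ large. Under $\widetilde\P^{\beta,m}$, the variable $\Xi$ is a bounded term plus a martingale with bounded bracket. The discarded event thus has probability at most $e^{-\eta^2N^2/C}$, and its contribution vanishes by the Cauchy--Schwarz inequality. Lemma \ref{le:cav}$(ii)$ now gives
\begin{equation}\label{eq:f}
\begin{split}
\E^{i,\beta}[p^i]&\leq(1+\eta)\widetilde\E^{\beta,m}\big[fe^{M(g^\beta)+F^\beta(m^i)}\big]+C\eta,\\
(1-\eta)\widetilde\E^{\alpha^i,m}[f]&\leq\E^\ba[p^i]+C\eta.
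\end{split}
\end{equation}
The factors multiplying $f$, densities included, are bounded in $L^2(\P\otimes\Q)$ uniformly in $\beta$. By martingale convergence, \eqref{eq:f} remains true if $f$ is averaged over the cells of a sufficiently fine finite partition of the first factor. We may thus assume that there are only finitely many distinct functions $f(\omega,\cdot)$.

For fixed $\omega$, both $g^\beta$ and $F^\beta$ are deterministic. Apply Proposition \ref{pr:key} to each $f(\omega,\cdot)$, and multiply the weights by $1+\eta$. By Fubini's theorem, we obtain finitely many scenarios in $\Sc_{\lambda+\eta}(\bar\alpha)$ and simple functions $w^i_l\geq0$ such that, for all $\beta$,
\begin{equation}\label{eq:fine}
\begin{split}
\E^{i,\beta}[p^i]&\leq\E^{\beta,m}\Big[\sum_lw^i_le^{\langle\theta^l,g^\beta\rangle+F^\beta(n^l)}\Big]+C\eta,\\
\E^{\alpha^i,m}\Big[\sum_lw^i_l\Big]&\leq(1+C\eta)\E^\ba[p^i]+C\eta.
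\end{split}
\end{equation}

\noindent\textbf{Step 3: gluing.} Place the weights $w^i_l$ on the $i$th piece of $\Omega$, where the exponent in \eqref{eq:fine} is exactly $\Psi_l$. This defines a plan of level $\lambda+\eta$. Any strategy $\beta$ is obtained by gluing some $\beta^1,\dots,\beta^N$. From \eqref{eq:trunc}, \eqref{eq:sal}, \eqref{eq:fine} and Lemma \ref{le:cav}$(i)$,
$$\Jc(\beta)\leq\frac1N\sum_iJ^i(\beta^i)+C\eta,\qquad\Jc(\bar\alpha)\geq\frac1N\sum_iJ^i(\alpha^i)-C\eta.$$
In the first inequality we only used that $(u^i-\ell)^+\geq0$. The plan is therefore $C\eta$--admissible.
\end{proof}

\begin{Proposition}\label{pr:low}
Let $\eps>0$, and fix an $\eps$--admissible plan whose level is either $0$ or smaller than $\lambda$. For $N$ large, there is a $2\eps$--admissible contract with profile $(\alpha,\dots,\alpha)$ whose payoff is lower by at most $\eps$.
\end{Proposition}
\begin{proof}
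For this profile, $m^{\bar\alpha}=m^\alpha=m$. If the level is $0$, pay each Agent $\zeta-\sum_lw_l$, evaluated on his own factor, and use Lemma \ref{le:cav}$(i)$. Otherwise, pick $\lambda'$ strictly between the level and $\lambda$.

Consider one fine $(w,n,\theta)$ of the plan, coming from $\nu$ and $h$. Girsanov's theorem gives
$$\frac{d\P^{\beta,n}}{d\P^{\beta,m}}=\frac{d\P^{\alpha,n}}{d\P^{\alpha,m}}e^{-\langle\beta-\alpha,B^n-B^m\rangle}.$$
Hence $\E^{\beta,m}[we^{\Psi(\beta)}]=\E^{\beta,n}[w'e^{\langle\theta,\varphi^\beta\rangle}]$, where $w':=we^{-\langle\theta,\varphi^\alpha\rangle}d\P^{\alpha,m}/d\P^{\alpha,n}$ belongs to $L^2(\P)$. We truncate $w'$ so that it is bounded, with an error which is arbitrarily small uniformly in $\beta$. Define, as functions of the other Agents,
$$D:=\frac{d\nu^{\otimes N'}}{d\Q},\qquad E_N:=\{D\leq e^{\lambda'N}\},\qquad f:=D\mathbf 1_{E_N}.$$
We claim that
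\begin{equation}\label{eq:claim}
\sup_\beta\Big|\E^{i,\beta}[w'f]-\E^{\beta,n}\big[w'e^{\langle\theta,\varphi^\beta\rangle}\big]\Big|\longrightarrow0.
\end{equation}
By Lemma \ref{le:cav}$(ii)$, we may replace the first expectation by that of $w'\mathbf 1_{E_N}e^{\Gamma^{\beta,n}+M(\varphi^\beta)}$ under $\widehat\P:=\P^{\beta,n}\otimes\nu^{\otimes N'}$. This variable is bounded in $L^2(\widehat\P)$, by \eqref{eq:ui} and because $\widehat\E e^{4\Gamma^{\beta,n}}\leq C$. It remains to identify its limit in probability, uniformly in $\beta$.

Under $\widehat\P$, the other Agents are i.i.d., so $\widehat\E\|m^i-n\|^2\leq C/N$ and $\Gamma^{\beta,n}\to0$. With $e^j$ defined as in \eqref{eq:e}, we have $\widehat\E\|e^j\|^2\leq C/N$. The drift of $W^j$ is $h^j-e^j$, where $h^j$ is $h$ evaluated on the $j$th factor. Up to a martingale with variance $O(1/N)$, the variable $M(\varphi^\beta)$ is thus
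$$\Big\langle\varphi^\beta,\frac1{N'}\sum_{j\neq i}\nabla B(\cdot,X^j,m^{ij})^\top(h^j-e^j)\Big\rangle.$$
By the law of large numbers and the Cauchy--Schwarz inequality, the average converges to $\theta$ in $L^1(dt\otimes\nu^{\otimes N'})$. Since $\varphi$ is bounded, $M(\varphi^\beta)-\langle\theta,\varphi^\beta\rangle\to0$ uniformly in $\beta$. Finally, $\log D$ is the sum of $N'$ independent copies of $\log(d\nu/d\P^{\alpha,n})$, minus $\log(d\Q/d(\P^{\alpha,n})^{\otimes N'})$. Girsanov's formula and the bound on $e^j$ show that the last term is $O(\sqrt N)$ in $L^1(\widehat\P)$. Hence $N^{-1}\log D\to H(\nu|\P^{\alpha,n})<\lambda'$, and $\widehat\P(E_N)\to1$. This proves \eqref{eq:claim}.

Now pay $u^i:=\zeta-\sum_lw'_lf_l$. For $N$ large, $u^i\geq-Ce^{\lambda'N}\geq-L_N$. By \eqref{eq:claim} and Lemma \ref{le:cav}$(i)$, $\sup_\beta|J^i(\beta)-\Jc(\beta)|\leq\eps/2$. The bound on the payoff follows from $K(u^i)\leq K(\zeta)$.
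\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Proposition \ref{pr:up} gives the upper bound in \eqref{eq:main}, and together with Lemma \ref{le:cav}$(i)$ it gives $(i)$. Next, let $v\in\R$ and $\eta>0$. By Lemma \ref{le:level}, for $\eps$ small, any $\eps$--admissible plan of level $\lambda$ with payoff at least $v$ can be turned into an $\eta/2$--admissible plan whose level is $0$ or smaller than $\lambda$. Its strategy and payoff are unchanged. Proposition \ref{pr:low} then gives the lower bound and $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zero}]
Let $c_0^*(z):=\max_{a\in A}\{z\cdot a-c_0(a)\}$, with maximiser $\hat a(z)$. By strong convexity,
$$\varrho(z,a):=c_0^*(z)-z\cdot a+c_0(a)\geq|a-\hat a(z)|^2/C.$$
For a bounded $\zeta$ and a flow $m$, the Lipschitz BSDE
\begin{equation}\label{eq:bsde}
Y_t=\zeta+\int_t^T\big(c_0^*(Z_s)+Z_s\cdot B_s^m-c_1(s,X,m_s)\big)ds-\int_t^TZ_s\cdot dX_s
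\end{equation}
has a unique solution, with moments of all orders, see \cite{EPQ}. For every $\beta$,
\begin{equation}\label{eq:regret}
Y_t-\E^{\beta,m}\Big[\zeta-\int_t^Tc(s,X,\beta_s,m_s)ds\Big|\Fc_t\Big]=\E^{\beta,m}\Big[\int_t^T\varrho(Z_s,\beta_s)ds\Big|\Fc_t\Big].
\end{equation}
Thus $\hat a(Z)$ is the unique best response, and $Y$ is bounded.

\vspace{0.5em}
\noindent\textbf{Step 1: an exact best response.} Fix $v<V(0)$ and a small $\eta>0$. Take an $\eps$--admissible plan of level $0$ with payoff at least $v$. Replacing $\zeta$ by $\zeta-\sum_lw_l$, we may assume that it has no fines. In Steps 1 and 2, $o(1)$ refers to $\eps\to0$ with $\eta$ fixed, and $\E$ stands for $\E^{\alpha,m}$.

Let $D$ be the continuous non--negative supermartingale \eqref{eq:regret} for $\beta=\alpha$. Then $\E D_0\leq\eps$ and $\E\|\alpha-\hat a(Z)\|^2\leq C\eps$. Let $\mathcal E$ be the density process of $\P^{\hat a(Z),m}$ with respect to $\P^{\alpha,m}$, so that $\E|\mathcal E_T-1|\leq C\sqrt\eps$. Define
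$$\tau:=T\wedge\inf\{t:D_t\geq\eta\text{ or }\mathcal E_t\geq1+\eta\}.$$
By the maximal inequalities, $\P^{\alpha,m}(\tau<T)=o(1)$. Let $(Y^0,Z^0)$ solve \eqref{eq:bsde} with terminal value $0$, and set
$$\zeta':=Y_\tau-Y^0_\tau-D_0-\eta.$$
The solution of \eqref{eq:bsde} for $\zeta'$ starts from $Y_0-D_0-\eta$, and its integrand is $Z':=Z\mathbf 1_{[0,\tau]}+Z^0\mathbf 1_{(\tau,T]}$. So $\alpha':=\hat a(Z')$ is the best response to $(\zeta',m)$, with utility at least $R-\eps-\eta$. Moreover $\E\|\alpha-\alpha'\|^2=o(1)$. It follows that $\|\P^{\alpha',m}-\P^{\alpha,m}\|_{\rm var}=o(1)$, and that $m'_t:=\E^{\alpha',m}[\varphi^{\alpha'}_t]$ satisfies $\|m'-m\|=o(1)$.

By \eqref{eq:regret}, applied to $Y$ and $Y^0$, we have $Y_\tau-Y_\tau^0\leq\E[\zeta|\Fc_\tau]+D_\tau$. As $D_\tau\leq D_0+\eta$, this gives $\zeta'\leq\E[\zeta|\Fc_\tau]$. Jensen's inequality yields
\begin{align*}
\E^{\alpha',m}K(\zeta')\leq\E[\mathcal E_\tau K(\zeta)]&\leq\E K(\zeta)+\eta\,\E K^+(\zeta)+\E[(1-\mathcal E_\tau)^+K^-(\zeta)]\\
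&\leq\E K(\zeta)+C\eta+o(1).
\end{align*}
Here we used Lemma \ref{le:ap} and the bound $K^-(y)\leq\eta|y|+C_\eta$, which comes from $K'(-\infty)=0$. In the same way, $\E^{\alpha',m}K^+(\zeta')\leq C$.

\vspace{0.5em}
\noindent\textbf{Step 2: restoring consistency of the flow.} By $(\mathbf R)$ and Picard iteration, the system
$$\widetilde X_t-\int_0^tB(s,\widetilde X,\tilde m_s)ds=X_t-\int_0^tB(s,X,m_s)ds,\qquad\tilde m_t=\E^{\alpha',m}[\varphi(t,\widetilde X,\alpha'_t)],$$
has a unique solution. Gronwall's lemma gives $\sup_t|\widetilde X_t-X_t|+\|\tilde m-m\|\leq C\|m'-m\|$ on every path. The map $(\upsilon,X)\mapsto(\upsilon,\widetilde X)$ is a bijection which is non--anticipative in both directions. It sends $\P^{\beta,m}$ to $\P^{\tilde\beta,\tilde m}$, where $\tilde\beta(\upsilon,\widetilde X):=\beta(\upsilon,X)$. Define
$$\tilde\zeta(\upsilon,\widetilde X):=\zeta'(\upsilon,X)+\int_0^T\big(c_1(t,\widetilde X,\tilde m_t)-c_1(t,X,m_t)\big)dt+\eps+\eta.$$
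The utility of $\tilde\beta$ against $(\tilde\zeta,\tilde m)$ is that of $\beta$ against $(\zeta',m)$, plus $\eps+\eta$. Hence $(\tilde\alpha',\tilde\zeta)$ is a $0$--admissible plan with flow $\tilde m$. By $(\mathbf R)$, $K(y+s)\leq K(y)+Cs(1+K^+(y))$ for $s\in[0,1]$, so its payoff is at least $v-C\eta-o(1)$. This proves $V(0)=\Vm$.

\vspace{0.5em}
\noindent\textbf{Step 3: exact equilibria with $N$ Agents.} Let $\log L_N=o(N)$. Theorem \ref{th:main} gives $\limsup V_N^0\leq\Vm$. Conversely, fix a $0$--admissible plan without fines, so that $\alpha=\hat a(Z)$ and $\E Y_0\geq R$. Since $Y$ is bounded and the generator has linear growth, $\int Z\cdot dX$ is a BMO martingale under $\P$. In particular $\E^\P\exp(\|Z\|^2/C)<\infty$, see \cite{Ka}. Let $\tau_N$ be the first time at which $\int_0^\cdot|Z_t|dt$ reaches $\sqrt{L_N}$, capped at $T$. Set $Z^N:=Z\mathbf 1_{[0,\tau_N]}$ and $\alpha^N:=\hat a(Z^N)$. Recommend $\alpha^N$ to all Agents, and pay
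$$u^i:=Y_0+\int_0^TZ^N_t\cdot\big(dX^i_t-B(t,X^i,m^i_t)dt\big)-\int_0^T\big(c_0^*(Z^N_t)-c_1(t,X^i,m_t^i)\big)dt,$$
with $Y_0$ and $Z^N$ evaluated on the $i$th factor. The Principal can compute $m^i$ from the other outputs and the recommended strategies. For every $\beta$,
$$J^i(\beta)=\E Y_0-\E^{i,\beta}\int_0^T\varrho(Z^N_t,\beta_t)dt,$$
so the recommendation is an exact equilibrium which satisfies participation. Comparing with \eqref{eq:bsde}, we find $|u^i|\leq C(1+\int_0^{\tau_N}|Z_t|dt)\leq L_N$ for $N$ large, and
$$|u^i-\zeta|\leq C(1+\|Z\|)\|m^i-m\|\quad\text{on }\{\tau_N=T\}.$$
Since $\P(\tau_N<T)\to0$, Pinsker's inequality and Gronwall's lemma give $m^{\alpha^N}\to m$, and $\P^{\alpha^N,m^{\alpha^N}}\to\P^{\alpha,m}$ in total variation. By Lemma \ref{le:cav}$(i)$, $u^i-\zeta\to0$ in probability. The variables $K(u^i)$ are uniformly integrable, because $|K(y)|\leq Ce^{C|y|}$ and the law of the $i$th factor has a density bounded in $L^2(\P)$. The payoffs of these contracts therefore converge to that of the plan.
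\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fb}]
Fix $\alpha$, let $m:=m^\alpha$, and represent the bounded martingale
$$I_t:=\E^{\alpha,m}\Big[\int_0^Tc(s,X,\alpha_s,m_s)ds\Big|\Fc_t\Big]=I_0+\int_0^tZ_s\cdot dW^{\alpha,m}_s.$$
Let $p,w>0$, and let $\tau$ be the first time at which $\int_0^\cdot|Z_t|^2dt$ reaches $p$, capped at $T$. Set
$$\gamma_t:=\nabla_ac(t,X,\alpha_t,m_t)+Z_t\mathbf 1_{\{t\leq\tau\}},\qquad\zeta:=R+\E I_0+w+I_T-I_\tau.$$
By convexity of $c$ and of the exponential, for every $\beta$,
\begin{equation}\label{eq:ideal}
\begin{split}
&\E^{\beta,m}\Big[\zeta-\int_0^Tc(t,X,\beta_t,m_t)dt-we^{-\langle\gamma,\beta-\alpha\rangle/w}\Big]\\
&\qquad\leq R+\E I_0-\E^{\beta,m}\Big[I_\tau-\int_0^\tau Z_t\cdot(\beta_t-\alpha_t)dt\Big]=R,
\end{split}
\end{equation}
with equality for $\beta=\alpha$. We now realise the exponential term with scenarios.

Freeze $\omega\in\Omega$, and for $y$ in the ball put $\chi_t(y):=-\gamma_t(\omega)/w+B(t,X(\omega),y)-B^m_t(\omega)$. Apply Lemma \ref{le:fix} with $s=0$ and the drift
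$$b_t(y):=\alpha_t+B(t,X,y)+\big(\nabla_1B(t,X,y)^\top\big)^{-1}\chi_t(y).$$
We get a scenario $(n,\theta)$ of level $\lambda_0:=C(1+(1+p)/w^2)$, and the first $d$ components $\theta_1$ of $\theta$ are $\chi_t(n_t)$. In other words,
$$\theta_1-B^n(\omega)+B^m(\omega)=-\gamma(\omega)/w.$$
Let $(n^l,\theta^l)_{l\geq1}$ be dense in $\Sc_{\lambda_0}(\alpha)$. For $\delta>0$, let $E_l$ be the set on which $l$ is the first index such that $\|\theta^l_1-B^{n^l}+B^m+\gamma/w\|\leq\delta$. These sets are measurable, and they cover $\Omega$ by the above. As $\varphi^\beta-\varphi^\alpha=(\beta-\alpha,0)$, we have $|\Psi_l(\beta)+\langle\gamma,\beta-\alpha\rangle/w|\leq C\delta$ on $E_l$.

Take $w_l:=w\mathbf 1_{E_l}$ for $l\leq q$. All the exponents are bounded. Hence, for $\delta$ small and then $q$ large, $\Jc(\beta)$ is arbitrarily close to the left--hand side of \eqref{eq:ideal}, uniformly in $\beta$. Thus $V(\lambda_0)\geq\E^{\alpha,m}[G(X)-K(\zeta)]$. Let $p\to\infty$ and $w\to0$, use bounded convergence, and optimise over $\alpha$. We obtain $V(\lambda)\uparrow\Vf$.

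If $N^{-1}\log L_N\to\infty$, the lower bound follows from Theorem \ref{th:main} applied to $L_N\wedge e^{\lambda N}$, with $\lambda$ arbitrary. Participation, Jensen's inequality and Lemma \ref{le:cav}$(i)$ give $\limsup_NV_N^\eps\leq\Vf+C\eps$.
\end{proof}

\subsection{Technical proofs of Section \ref{sec:ex}}
\begin{proof}[Proof of Theorem \ref{th:ex}]
$(i)$ The deterministic shift $X\mapsto X-\kappa\int_0^\cdot m_tdt$ identifies plans without fines with those for $\kappa=0$, and preserves utilities and payoffs. So $\Vm$ does not depend on $\kappa$.

Let $\mu:=K'(u^\star)>0$. By the first--order condition, $a^\star$ maximises $a-\mu a^2/2$ on $A$. Together with participation, this shows that $\Vf$ exceeds the payoff of any $\eps$--admissible plan by at least
$$\E^{\alpha,m}\Big[K(\zeta)-K(u^\star)-\mu(\zeta-u^\star)+\mu\sum_lw_l+\frac\mu2\|\alpha-a^\star\|^2\Big]-\mu\eps.$$
Suppose that $V(\lambda)=\Vf$ for a finite $\lambda$. By strict convexity of $K$, there are then $\eps$--admissible plans of level $\lambda$, with $\eps\to0$, along which
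$$\E^{\alpha,m}\Big[|\zeta-u^\star|+\sum_lw_l+\|\alpha-a^\star\|^2\Big]\longrightarrow0.$$
Let $\tau$ be the first time at which the density process of $\P^{0,m}$ with respect to $\P^{\alpha,m}$ reaches $2$, capped at $T$. Let $\beta:=\alpha\mathbf 1_{(\tau,T]}$. Then $\P^{\beta,m}\leq2\P^{\alpha,m}$ and $|\Psi_l(\beta)|\leq C$, whence
$$\Jc(\beta)-\Jc(\alpha)=\frac{|a^\star|^2}2\E^{\beta,m}[\tau]+o(1).$$
The logarithm of the density has bounded drift and volatility, so $\E^{\beta,m}[\tau]$ is bounded away from $0$. This contradicts admissibility.

\vspace{0.5em}
$(ii)$--$(iii)$ Let $\mathcal N$ be the standard normal distribution function. Set $s:=\kappa/\sqrt{TN'}$, take $z\geq sT$, and let $\ell:=a^\star/(s\mathcal N'(z))$. Recommend the constant effort $a^\star$, and pay
$$u^i:=u^\star+\ell\mathcal N(-z)-\ell\mathbf 1_{\{S^i<-z\}},\qquad S^i:=\frac1{\sqrt{TN'}}\sum_{j\neq i}\big(X^j_T-(1+\kappa)a^\star T\big).$$
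Suppose that Agent $i$ plays $\beta$, and let $D:=\int_0^T(\beta_t-a^\star)dt\in[-T,T]$. His own drift does not depend on the other outputs. Conditionally on his factor, $S^i$ is therefore Gaussian with mean $sD$ and variance $1$. The map $y\mapsto\mathcal N(-z-sy)$ is convex on $[-T,T]$. Hence
$$\ell\mathcal N(-z-sD)\geq\ell\mathcal N(-z)-a^\star D,\qquad\frac12\|\beta\|^2\geq\frac T2|a^\star|^2+a^\star D.$$
Adding these inequalities gives $J^i(\beta)\leq R=J^i(a^\star)$. The contract is thus $0$--admissible whenever $u^\star-\ell\geq-L_N$. Since $\mathcal N(-z)\leq\mathcal N'(z)/z$, its payoff is at least
$$Ta^\star-K\Big(u^\star+\frac{a^\star}{sz}\Big).$$
For $(ii)$, let $z\to\infty$. The reverse inequality $V_N^0\leq\Vf$ follows from participation and Jensen's inequality. For $(iii)$, take $z=\sqrt{2\lambda'N}$ with $0<\lambda'<\lambda$. Then $\ell\leq C\sqrt Ne^{\lambda'N}=o(L_N)$ and $sz\to\kappa\sqrt{2\lambda'/T}$. It remains to let $\lambda'\uparrow\lambda$.
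\end{proof}

\end{document}
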